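\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title[SDE\MakeLowercase{s} with singular drift]{SDE\MakeLowercase{s} with singular drift: unconditional equivalence with the martingale problem and its limits}
\author{Claude}
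\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Brownian SDEs with drift in the Besov space $\C^{-\alpha}$, $\alpha>0$, where the drift integral is defined by smooth approximation in $\C^{-\beta}$, $\beta>\alpha$. In the first part we allow time-dependent approximations and prove that the SDE is equivalent to the martingale problem, with no a priori condition on the solution. This holds in the optimal range $\alpha+\beta<1$, and for all $\beta<1$ if the drift is divergence free. It removes the Dirichlet, reinforcement and support hypotheses from a theorem of Issoglio and Russo. In the second part we use fewer approximations, for $\alpha<1/2$. With time-independent ones, in dimension one, uniqueness holds exactly when $\beta\ge2\alpha$. With a single approximating sequence, it holds exactly when the drift integral is required to have H\"older exponent larger than $(1+\alpha)/2$.
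\end{abstract}

\maketitle

\section{Introduction}

This paper is about the meaning of the SDE
\begin{equation}\label{eq:SDE}
\di X_t=b(t,X_t)\,\di t+\di W_t,\qquad X_0\sim\mu,\qquad t\in[0,T],
\end{equation}
where $W$ is a Brownian motion in $\R^d$ and $b(t,\cdot)$ is a distribution in the Besov space $\C^{-\alpha}$, $\alpha>0$. For $\alpha<1/2$ the associated martingale problem is well posed, see \cite{FIR,ZZ,IR}. A more direct reading of \eqref{eq:SDE}, going back to Bass and Chen \cite{BC}, asks that $A:=X-X_0-W$ be the limit of $\int_0^\cdot l_n(s,X_s)\di s$ when smooth functions $l_n$ approach $b$. For bounded drifts the SDE and the martingale problem are equivalent, with no hypothesis on $X$. We ask whether this remains true for distributions.

The equivalence and uniqueness results known to us all restrict the class of solutions. Issoglio and Russo \cite{IR}, extending the one-dimensional work \cite{RT}, define $B$-solutions through a \emph{local time property}, namely continuity in probability of $l\mapsto\int_0^\cdot l(s,X_s)\di s$. They prove equivalence with the martingale problem \cite[Corollary 6.13]{IR} under three further hypotheses: $X$ is a Dirichlet process, $X$ is a \emph{reinforced} solution (it satisfies an identity for forward integrals), and $b$ is a limit of compactly supported distributions; see also the survey \cite{BIR}. Kremp and Perkowski \cite{KP} obtain equivalence under the bound $\E|A_t-A_s|^2\le C|t-s|^{2-\alpha}$, and a similar bound is part of the definition in \cite{ABM}. Butkovsky and Mytnik \cite{BM} prove uniqueness in law in the class $\mathcal V(3/4)$, where $\mathcal V(\kappa)$ means that $\|A_t-A_s\|_{L^m(\Omega)}\le C_m|t-s|^\kappa$ for every $m\geq2$. In \cite{ZZ,HZ,CHZ} uniqueness is proved among solutions that satisfy a Krylov estimate. The last two papers go below regularity $-1/2$ under conditions on $\dv b$, and also treat spaces that we do not consider.

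\vspace{5pt}
Our main result, Theorem \ref{thm:main}, is that no such restriction is needed. Fix $\beta>\alpha$, and call $X$ a \emph{$\beta$-solution} if the drift integrals converge to $A$ in probability for every smooth sequence $l_n\to b$ in $C([0,T];\C^{-\beta})$. If $\alpha+\beta<1$, then the $\beta$-solutions are exactly the solutions of the martingale problem. The same holds for every $\beta<1$ when $\dv b$ is as regular as $b$. In particular every $B$-solution of \cite{IR} is automatically Dirichlet and reinforced (Corollary \ref{cor:IR}). For general drifts the range $\alpha+\beta<1$ is optimal (Proposition \ref{pr:none}). The key point is that multiplying $b$ by signs on small time intervals does not change its norm. Choosing the signs at random turns mere continuity in probability into an almost sure bound on the $p$-variation of $A$, with $p<2$.

In the second part we determine what remains when fewer approximations are used. Let $\alpha<1/2$. For a time-independent drift it is customary to use only time-independent $l_n$, as in \cite{ABM,BM}. We show that this still gives uniqueness if $\beta\ge2\alpha$ (Theorem \ref{thm:aut}), and that it does not if $\beta<2\alpha$ (Theorem \ref{thm:autcex}). In the latter case an explicit one-dimensional drift admits an adapted solution which never leaves $[0,1]$. This is a solution in the sense of \cite{BM}, so the restriction to a class such as $\mathcal V(3/4)$ cannot be dropped there. Finally, if only one approximating sequence is used, then uniqueness holds in $\mathcal V(\kappa)$ for all $b\in\C^{-\alpha}$ if and only if $\kappa>(1+\alpha)/2$ (Theorems \ref{thm:one} and \ref{thm:onecex}).

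Both counterexamples correct an error by faster and faster oscillations, in the spirit of convex integration \cite{DS}. That method was applied to Fokker--Planck equations in \cite{LR} to obtain non-uniqueness in law; here we work on the paths. The counterexample of \cite{KP} concerns $\alpha\ge1/2$, whereas ours also occur when the martingale problem is well posed. The failure of \emph{pathwise} uniqueness found in \cite{HR} is a different phenomenon.

Three cases are not decided here. The first is the borderline $\beta=\alpha$ for time-dependent approximations; it does not arise in \cite{IR}, whose inductive topology always leaves some room. The other two concern time-independent approximations with $\beta<2\alpha$: the threshold in dimension $d\geq2$, and uniqueness in $\mathcal V(\kappa)$ for $1/2\le\kappa\le(1+\alpha)/2$.

\vspace{5pt}
Section \ref{sc:setting} fixes the setting and the notions of solution. In Section \ref{sc:chain} we derive a chain rule, and in Section \ref{sc:equiv} we deduce the equivalence. Section \ref{sc:aut} treats time-independent approximations, and Section \ref{sc:one} a single sequence. Appendix \ref{app} states the classical results that we use.

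\section{Setting and preliminary results}\label{sc:setting}

\subsection{Function spaces}
Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks and $S_n=\sum_{j\le n}\Delta_j$. The space $\C^\gamma=B^\gamma_{\infty,\infty}(\R^d)$ has norm $\|f\|_\gamma=\sup_j2^{j\gamma}\|\Delta_jf\|_\infty$, and $\C^{\gamma+}=\bigcup_{\delta>\gamma}\C^\delta$. We use the same symbol for the norm of $C_T\C^\gamma=C([0,T];\C^\gamma)$, and we do not distinguish scalar from vector valued spaces. The smooth functions that we use are
\[
C_b^\infty=\bigcap_\gamma\C^\gamma,\qquad \T=\bigcap_\gamma C_T\C^\gamma,\qquad \T^1=\{f\in\T:\partial_tf\in\T\}.
\]
Multiplication by an element of $\T$ is continuous on every $C_T\C^\gamma$. The $p$-variation seminorm of a path on $[0,T]$ is written $[\,\cdot\,]_p$.

Throughout, $0<\alpha<\beta$, $b\in C_T\C^{-\alpha}$ and $b^n:=S_nb\in\T$. Thus
\begin{equation}\label{eq:bn}
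\|\Delta_nb\|_\infty+\|b^n\|_\infty\le C2^{n\alpha},\qquad
\|\Delta_nb\|_{-\beta}+\|b-b^n\|_{-\beta}\le C2^{-n(\beta-\alpha)}.
\end{equation}

\subsection{The Kolmogorov equation}
The material in this subsection is standard, compare \cite{IR,HZ}.

\begin{assumption}\label{ass}
Either \textup{(i)} $\alpha+\beta<1$, or \textup{(ii)} $\beta<1$ and $\dv b\in C_T\C^{-\alpha}$.
\end{assumption}

Under this assumption we fix $\theta\in(1+\alpha,2-\beta)$ in case (i), and $\theta\in(1,2-\beta)$ in case (ii).

\begin{lemma}\label{lm:prod}
Under Assumption \ref{ass} there are $C$ and $\eps_n\to0$ such that, at each time and for all $u\in\C^\theta$,
\[
\|b\cdot\nabla u\|_{-\beta}\le C\|u\|_\theta,\qquad \|(b-b^n)\cdot\nabla u\|_{-\beta}\le\eps_n\|u\|_\theta .
\]
\end{lemma}
\begin{proof}
Take $\alpha'\in(\alpha,\beta)$, with $\alpha'<\theta-1$ in case (i), and let $v=b$ or $v=b-b^n$. By \eqref{eq:bony}, the two paraproducts in $v\cdot\nabla u$ are bounded in $\C^{-\alpha'}$ by $C\|v\|_{-\alpha'}\|u\|_\theta$. In case (i) so is the resonant product. In case (ii) the resonant product is defined by the Leibniz rule as $\dv(v\circ u)-(\dv v)\circ u$. Since $\theta>1>\alpha'$, it is bounded in $\C^{-\alpha'}$ by $C(\|v\|_{-\alpha'}+\|\dv v\|_{-\alpha'})\|u\|_\theta$. For $v=b-b^n$ these norms of $v$ tend to zero, uniformly in time.
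\end{proof}

Let $\LL=\partial_t+\frac12\Delta+b\cdot\nabla$, let $\LL_n$ be the same operator with $b^n$ in place of $b$, and let $P_t=e^{t\Delta/2}$. We understand $\LL u=g$, $u(T)=u_T$ in the mild sense,
\[
u(t)=P_{T-t}u_T-\int_t^TP_{s-t}(g-b\cdot\nabla u)(s)\,\di s .
\]

\begin{lemma}\label{lm:pde}
Let Assumption \ref{ass} hold, $g\in C_T\C^{-\beta}$ and $u_T\in\C^{\theta+}$. The equations $\LL u=g$ and $\LL_nu^n=g$ with terminal value $u_T$ have unique solutions in $C_T\C^\theta$. Moreover $u^n\to u$ in this space, and
\begin{equation}\label{eq:pde}
\|u\|_\theta+\sup_n\|u^n\|_\theta\le C(\|u_T\|_\theta+\|g\|_{-\beta}).
\end{equation}
If $g\in\T$ and $u_T\in C_b^\infty$, then $u^n\in\T^1$.
\end{lemma}
\begin{proof}
Since $\theta+\beta<2$, estimate \eqref{eq:heat} and Lemma \ref{lm:prod} show that the mild equation is a contraction for the norm $\sup_te^{-\lambda(T-t)}\|u(t)\|_\theta$, for $\lambda$ large and uniformly in $n$. This gives existence, uniqueness and \eqref{eq:pde}. Convergence follows from $\LL(u-u^n)=-(b-b^n)\cdot\nabla u^n$. For smooth data, iterating \eqref{eq:heat} gives $u^n\in\T$, and the equation then gives $\partial_tu^n\in\T$.
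\end{proof}

\subsection{Notions of solution}
\begin{definition}\label{def:MP}
Let Assumption \ref{ass} hold. A continuous process $X$ solves the \emph{martingale problem} (MP) if, for all $g\in\T$ and $u_T\in C_b^\infty$ and with $u$ as in Lemma \ref{lm:pde}, the process $u(t,X_t)-\int_0^tg(s,X_s)\di s$ is a martingale in the canonical filtration of $X$.
\end{definition}

By a \emph{pair} $(X,W)$ we mean a Brownian motion $W$ with respect to some complete filtration, together with a continuous adapted process $X$. We always write
\[
A=X-X_0-W,\qquad I_t(l)=\int_0^tl(s,X_s)\,\di s,
\]
and u.c.p.\ stands for convergence in probability, uniformly on $[0,T]$.

\begin{definition}\label{def:sol}
A pair $(X,W)$ is a \emph{$\beta$-solution} of \eqref{eq:SDE} if $I(l_n)\to A$ u.c.p.\ for every sequence $l_n\in\T$ with $\|l_n-b\|_{-\beta}\to0$. If $b$ does not depend on time and this is only required for $l_n\in C_b^\infty$, the pair is an \emph{autonomous $\beta$-solution}.
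\end{definition}

A $\beta$-solution is also a $\beta'$-solution for $\alpha<\beta'<\beta$. Comparing the sequences $b^n$ and $b^n+l_n$, we see that it has the \emph{local time property}
\begin{equation}\label{eq:LT}
l_n\in\T,\quad\|l_n\|_{-\beta}\to0\quad\Longrightarrow\quad I(l_n)\to0\ \text{ u.c.p.}
\end{equation}
Hence $I$ extends to a linear map on $C_T\C^{-\alpha}$, continuous for the norm $\|\cdot\|_{-\beta}$, and $A=I(b)$. In particular $I$ maps $\|\cdot\|_{-\beta}$-bounded sets to sets that are bounded in probability. The same statements hold for autonomous solutions and time-independent $l$.

\section{A chain rule}\label{sc:chain}

This section does not use Assumption \ref{ass}. We start with a classical argument of Orlicz type from the theory of random series, see \cite{KW}.

\begin{lemma}\label{lm:signs}
Let $E$ be a normed space and $H$ a separable Hilbert space. Let $U$ be a linear map from $E$ to $H$-valued random variables, such that the image of the unit ball is bounded in probability. If the finite sums $\sum\pm l_m$ of a countable family $(l_m)$ form a bounded subset of $E$, then $\sum_m|U(l_m)|^2<\infty$ a.s.
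\end{lemma}
\begin{proof}
Given $\delta>0$, there is $K$ such that $\PP(|U(\sum_{m\in F}\epsilon_ml_m)|>K)\le\delta$ for all finite sets $F$ and all signs $\epsilon_m$. For fixed $a_m\in H$ and independent symmetric signs, $Z=|\sum_F\epsilon_ma_m|^2$ has mean $\sum_F|a_m|^2$ and second moment at most three times the squared mean. By the Paley--Zygmund inequality, $Z\ge\frac12\sum_F|a_m|^2$ with probability at least $1/12$. Fubini's theorem gives $\PP(\sum_F|U(l_m)|^2>2K^2)\le12\delta$. Now let $F$ increase, and then let $\delta\to0$.
\end{proof}

\begin{proposition}\label{pr:pvar}
Let $(X,W)$ be a $\beta$-solution. There is $p<2$ such that, almost surely, $[A]_p<\infty$ and $[A-I(b^n)]_p\to0$.
\end{proposition}
\begin{proof}
Let $\mathcal D_n$ be the partition of $[0,T)$ into $2^n$ equal half-open intervals, and write $Z(D)$ for the increment of a path $Z$ over $D$. Set
\[
A^j=I(\Delta_jb),\qquad V_{j,n}=\sum_{D\in\mathcal D_n}|A^j(D)|^2,\qquad \eps=\tfrac12(\beta-\alpha).
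\]
Let $E$ be the span of the functions $\one_D(t)l(t,x)$, with $D$ a dyadic interval and $l\in\T$, normed by $\sup_t\|\cdot\|_{-\beta}$. Multiply an element of $E$ by continuous time cut-offs with values in $[0,1]$ that vanish near its discontinuities and tend to $1$ a.e. This gives elements of $\T$ of no larger norm, along which $I_T$ converges almost surely. So $I_T$ maps the unit ball of $E$ to a set that is bounded in probability.

We apply Lemma \ref{lm:signs} to the family
\[
2^{j\eps}(n+1)^{-2}\,\one_D\,\Delta_jb,\qquad j\ge-1,\quad n\ge0,\quad D\in\mathcal D_n .
\]
At a given time only one $D$ contributes for each $(j,n)$. By \eqref{eq:bn}, every signed sum therefore has norm at most $C\sum_{j,n}2^{-j\eps}(n+1)^{-2}<\infty$. We obtain a finite random variable $\Gamma$ such that
\[
V_{j,n}\le\Gamma\,2^{-2j\eps}(n+1)^4\qquad\text{for all }j,n.
\]
On the other hand $V_{j,n}\le C2^{2j\alpha-n}$ by \eqref{eq:bn}. A geometric mean of the two bounds, with a small weight on the second, gives $\delta\in(0,\frac12)$ and a finite random variable $\Gamma'$ with $V_{j,n}^{1/2}\le\Gamma'2^{-\delta(j+n)}$.

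Choose $p$ with $\frac12<\frac1p<\frac12+\delta$. Up to its end points, every subinterval of $[0,T]$ is a disjoint union of dyadic intervals, with at most two from each $\mathcal D_n$. Hence, by the inequalities of Minkowski and H\"older,
\[
[A^j]_p\le2\sum_n\Big(\sum_{D\in\mathcal D_n}|A^j(D)|^p\Big)^{1/p}\le2\sum_n2^{n(\frac1p-\frac12)}V_{j,n}^{1/2}\le C\Gamma'2^{-\delta j}.
\]
So $I(b^n)=\sum_{j\le n}A^j$ converges almost surely in $p$-variation, and its limit is $A$.
\end{proof}

\begin{proposition}\label{pr:chain}
The chain rule
\begin{equation}\label{eq:chain}
f(t,X_t)=f(0,X_0)+\int_0^t\nabla f(s,X_s)\cdot\di W_s+I_t(\LL f)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $(X,W)$ is a $\beta$-solution and $f\in\T^1$;
\item[(b)] $(X,W)$ is an autonomous $\beta$-solution, $\beta\ge2\alpha$ and $f\in C_b^\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
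\emph{Case (a).} By Proposition \ref{pr:pvar} we may use It\^o's formula \eqref{eq:ito}, and it remains to identify the Young integral against $A$. For every $n$,
\[
\int_0^t\nabla f(s,X_s)\cdot\di I_s(b^n)=I_t(b^n\cdot\nabla f).
\]
The integrand has finite $q$-variation for every $q>2$. By \eqref{eq:young} and Proposition \ref{pr:pvar}, the left-hand side tends to $\int_0^t\nabla f(s,X_s)\cdot\di A_s$. The right-hand side tends to $I_t(b\cdot\nabla f)$ by continuity of $I$.

\emph{Case (b).} We may take $\beta=2\alpha$. Let $X^n=X_0+W+I(b^n)$, so that $X-X^n=I(b-b^n)$, and let $l_n=2^{n\alpha}(b-b^n)$. Since $\Delta_jl_n=0$ for $n>j$, every finite signed sum satisfies
\[
\Big\|\Delta_j\sum_n\pm l_n\Big\|_\infty\le C2^{j\alpha}\sum_{n\le j}2^{n\alpha}\le C2^{2j\alpha}.
\]
These sums are thus bounded in $\C^{-2\alpha}$. Lemma \ref{lm:signs} with $H=L^2([0,T];\R^d)$ gives
\begin{equation}\label{eq:L2}
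2^{n\alpha}\|X-X^n\|_{L^2(0,T)}\to0\quad\text{a.s.}
\end{equation}
The process $X^n$ is a semimartingale, so
\[
f(X^n_t)=f(X_0)+\int_0^t\nabla f(X^n_s)\cdot\di W_s+\frac12\int_0^t\Delta f(X^n_s)\di s+\int_0^t\nabla f(X^n_s)\cdot b^n(X_s)\di s .
\]
The last integral differs from $I_t(b^n\cdot\nabla f)$ by at most $C2^{n\alpha}\|X-X^n\|_{L^2(0,T)}$. Since $X^n\to X$ u.c.p., \eqref{eq:chain} follows from \eqref{eq:L2}.
\end{proof}

\section{The SDE and its equivalence with the MP}\label{sc:equiv}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold.
\begin{itemize}
\item[(i)] For every probability measure $\mu$ on $\R^d$ there is a $\beta$-solution with $X_0\sim\mu$, and the law of $X$ is unique.
\item[(ii)] A continuous process $X$ solves the MP if and only if there is a process $W$ on the same probability space such that $(X,W)$ is a $\beta$-solution.
\item[(iii)] In that case $W$ is a Brownian motion in the completed canonical filtration of $X$, and $A$ has finite $p$-variation for some $p<2$. In particular $X$ is a Dirichlet process.
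\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: a $\beta$-solution solves the MP.} Let $g\in\T$, $u_T\in C_b^\infty$, and let $u,u^n$ be given by Lemma \ref{lm:pde}. Proposition \ref{pr:chain}(a) gives
\[
u^n(t,X_t)-u^n(0,X_0)-I_t(g)=\int_0^t\nabla u^n(s,X_s)\cdot\di W_s+I_t\big((b-b^n)\cdot\nabla u^n\big).
\]
The last term tends to zero u.c.p., by Lemma \ref{lm:prod}, \eqref{eq:pde} and continuity of $I$. Also $u^n\to u$ and $\nabla u^n\to\nabla u$ uniformly. So $u(t,X_t)-I_t(g)$ is a bounded martingale, and it is adapted to the canonical filtration of $X$.

\emph{Step 2: the MP and $\mu$ determine the law.} Let $0=t_0<\dots<t_m\le T$, $\varphi_i\in C_b^\infty$ and $\Phi=\prod_{i<m}\varphi_i(X_{t_i})$. Take $u_T=0$ and $g(s,x)=\zeta(s)\varphi_m(x)$, where $\zeta$ is a continuous probability density supported in $[t_{m-1},t_m]$. Then
\[
\E\Big[\Phi\int_0^T\zeta(s)\varphi_m(X_s)\di s\Big]=-\E\big[\Phi\,u(t_{m-1},X_{t_{m-1}})\big].
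\]
Letting $\zeta$ concentrate at $t_m$, we see that the law of $(X_{t_0},\dots,X_{t_{m-1}})$ determines that of $(X_{t_0},\dots,X_{t_m})$. We conclude by induction.

\emph{Step 3: existence.} Let $X^n$ be the strong solution with drift $b^n$ and initial value $X_0\sim\mu$. For $l\in\T$, apply It\^o's formula to the solution of $\LL_nv=l$, $v(T)=0$. By \eqref{eq:pde} and Doob's inequality, $\E\sup_t|\int_0^tl(s,X^n_s)\di s|^2\le C\|l\|_{-\beta}^2$, uniformly in $n$. Replacing $l$ by $b^n-l$ gives
\begin{equation}\label{eq:exist}
\E\sup_t\Big|X^n_t-X_0-W_t-\int_0^tl(s,X^n_s)\di s\Big|^2\le C\|b^n-l\|_{-\beta}^2 .
\end{equation}
Take $l=b^m$ with $m$ large. Then for $n\geq m$ the processes $X^n-X_0-W$ are uniformly close to a family with a common Lipschitz constant. Hence $(X^n,W)$ is tight. In a weak limit $(X,W)$ the future increments of $W$ are independent of the past of both processes, so $(X,W)$ is a pair. By lower semicontinuity, \eqref{eq:exist} gives $\E\sup_t|A_t-I_t(l)|^2\le C\|b-l\|_{-\beta}^2$ for all $l\in\T$. So $(X,W)$ is a $\beta$-solution. With Steps 1 and 2 this proves (i).

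\emph{Step 4: conclusion.} Let $X$ solve the MP. By Steps 1--3 it has the law of $\tilde X$ for some $\beta$-solution $(\tilde X,\tilde W)$. Hence $I(b^n)$ converges u.c.p., and $W:=X-X_0-\lim_nI(b^n)$ is adapted to the completed canonical filtration of $X$. The law of $(X,W)$ is that of $(\tilde X,\tilde W)$, so $(X,W)$ is a $\beta$-solution for this filtration. This proves (ii). The same formula for $W$ holds for any $\beta$-solution, so (iii) follows from Proposition \ref{pr:pvar}.
\end{proof}

We now translate this into the setting of \cite{IR}. There $\beta<1/2$ and $B=C_T\bar\C_c^{(-\beta)+}$, where $\bar\C_c^\gamma$ is the closure in $\C^\gamma$ of the compactly supported elements. A $B$-solution \cite[Definition 6.2]{IR} is a weak Dirichlet process $X$ such that $I$ extends continuously to a map $A^{X,B}$ on $B$, and $X=X_0+W+A^{X,B}(b)$. As in the proof of \cite[Proposition 6.12]{IR}, $W$ is understood to be a Brownian motion for a filtration to which $X$ is adapted.

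\begin{corollary}\label{cor:IR}
Let $\beta<1/2$ and $b\in B$. Then $X$ is a $B$-solution if and only if it solves the martingale problem of \cite{IR}. Every $B$-solution is a Dirichlet process and is reinforced. The weak Dirichlet condition can be deleted from the definition.
\end{corollary}
\begin{proof}
Choose $\alpha<\beta'<\beta$ with $b\in C_T\bar\C_c^{-\alpha}$. The martingale problem of \cite{IR} uses data $g\in C_T\bar\C_c^{0+}$ and $u_T\in\bar\C_c^{(1+\beta)+}$. Approximating them by $S_ng$ and $S_nu_T$, and using \eqref{eq:pde} with $\theta=1+\beta$, we see that a solution of our MP solves theirs. Theirs is unique in law \cite[Theorem 4.5]{IR} and ours has a solution, so the two problems are equivalent.

Suppose that $A^{X,B}$ exists and $A=A^{X,B}(b)$. Since $b^n\to b$ in $B$, we have $I(b^n)\to A$. Let $l_n\in\T$ with $\|l_n-b\|_{-\beta'}\to0$, and let $\chi\in C_c^\infty(\R^d)$. Then $\chi(l_n-b^n)\to0$ in $B$, so $I(\chi(l_n-b^n))\to0$ u.c.p. This process equals $I(l_n-b^n)$ on the event that $X$ stays in $\{\chi=1\}$, whose probability can be made arbitrarily close to one. Hence $(X,W)$ is a $\beta'$-solution. By Theorem \ref{thm:main}, $X$ solves the MP and is a Dirichlet process. Finally, a solution of the MP is a $B$-solution by \cite[Theorem 6.5]{IR}, and it is reinforced as soon as it is a Dirichlet process by \cite[Proposition 6.11]{IR}.
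\end{proof}

Condition (i) of Assumption \ref{ass} cannot be relaxed. In particular, no choice of $\beta>\alpha$ works for all drifts when $\alpha\ge1/2$.

\begin{proposition}\label{pr:none}
Let $\alpha+\beta\ge1$ and $b(x)=\sum_{j\ge1}2^{j\alpha}\sin(2^jx_1)\,e_1\in\C^{-\alpha}$. Then there is no $\beta$-solution. If also $\beta\ge2\alpha$, there is no autonomous $\beta$-solution.
\end{proposition}
\begin{proof}
In either case a solution would satisfy \eqref{eq:chain} for $f_k(x)=2^{-k(1+\alpha)}\cos(2^kx_1)$. Since $f_k$ and $\nabla f_k$ tend to zero uniformly, $I_T(\LL f_k)\to0$ in probability. The signed sums of $\Delta f_k=-2^{k(1-\alpha)}\cos(2^kx_1)$ are bounded in $\C^{-\beta}$, so $I_T(\Delta f_k)\to0$ by Lemma \ref{lm:signs}. Moreover $b\cdot\nabla f_k=-\frac12+r_k$, where
\[
r_k=\tfrac12\cos(2^{k+1}x_1)-\sum_{j\ne k}2^{(j-k)\alpha}\sin(2^jx_1)\sin(2^kx_1).
\]
The $j$th product has frequencies comparable to $2^{\max(j,k)}$, so $\|r_k\|_{-\beta}\le C2^{-k\beta}$. Therefore $I_T(\LL f_k)\to-T/2$, a contradiction.
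\end{proof}

\section{Time-independent approximations}\label{sc:aut}

In this section $b$ does not depend on time. The positive result uses Zvonkin's transformation \cite{Z}, as in \cite{FIR,IR}.

\begin{theorem}\label{thm:aut}
Let $\alpha<1/2$, $b\in\C^{-\alpha}$ and $\beta\ge2\alpha$. Then every autonomous $\beta$-solution solves the MP.
\end{theorem}
\begin{proof}
Fix $\beta_0$ with $\alpha<\beta_0<\min(2\alpha,1-\alpha)$, and use Lemma \ref{lm:prod} with $\beta_0$ in place of $\beta$. By \eqref{eq:heat}, the norm of $(\lambda-\frac12\Delta)^{-1}:\C^{-\beta_0}\to\C^\theta$ tends to zero as $\lambda\to\infty$. For $\lambda$ large, the contraction argument of Lemma \ref{lm:pde} gives solutions $u^n\in C_b^\infty$ of
\[
\lambda u^n-\tfrac12\Delta u^n-b^n\cdot\nabla u^n=b^n,
\]
which converge in $\C^\theta$ to a function $u$ whose Jacobian matrix satisfies $\|Du\|_\infty\le\frac12$. We have $\LL u^n=\lambda u^n-b^n+(b-b^n)\cdot\nabla u^n$, and the last term tends to zero in $\C^{-\beta_0}$. Apply Proposition \ref{pr:chain}(b) to $u^n$ and let $n\to\infty$. With $\phi=\mathrm{id}+u$, we get
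\[
\phi(X_t)=\phi(X_0)+\lambda\int_0^tu(X_s)\di s+\int_0^tD\phi(X_s)\,\di W_s .
\]
The map $\phi$ is a $C^1$-diffeomorphism. So $\phi(X)$ solves an SDE with bounded continuous coefficients and uniformly elliptic diffusion, which determines its law. By Proposition \ref{pr:chain}(a), the same computation applies to the $\beta_0$-solution of Theorem \ref{thm:main} with the same initial law. Hence $X$ has the law of that solution, and solves the MP.
\end{proof}

For the converse let $d=1$, $0<\alpha<1$ and
\begin{equation}\label{eq:takagi}
b=\sum_{m\ge1}2^{m\alpha}\varrho_m,\qquad\varrho_m(x)=(-1)^{\lfloor2^mx\rfloor}.
\end{equation}
This is the derivative of the bounded $(1-\alpha)$-H\"older function $\sum_m2^{m\alpha}\operatorname{dist}(x,2^{1-m}\mathbb Z)$. So $b$ belongs to $\C^{-\alpha}$, and it is odd.

We say that a step function has \emph{resolution} $m\ge0$ if it is constant on each dyadic interval of length $2^{-m}$. Let $0<\sigma<1$, $l\in\C^{-\sigma}$, and let $J$ be an interval with $|J|\le1$. Summing the bounds $|\int_J\Delta_jl|\le C\min(|J|,2^{-j})2^{j\sigma}\|l\|_{-\sigma}$ over $j$ defines $\int_Jl$ and bounds it by $C|J|^{1-\sigma}\|l\|_{-\sigma}$. Hence, for compactly supported $f$ of resolution $m$,
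\begin{equation}\label{eq:pair}
|\langle f,l\rangle|\le C2^{m\sigma}\|f\|_{L^1}\|l\|_{-\sigma}.
\end{equation}
If $c$ is a dyadic interval with $2^{1-m}\le|c|\le1$, the orthogonality of the $\varrho_m$ gives
\begin{equation}\label{eq:orth}
\int\varrho_m\one_c=0,\qquad\langle\varrho_m\one_c,b\rangle=2^{m\alpha}|c| .
\end{equation}

\begin{theorem}\label{thm:autcex}
Let $d=1$, $\alpha<\beta<\min(2\alpha,1)$ and $\kappa<1/2$, and let $b$ be given by \eqref{eq:takagi}. For every Brownian motion $W$ there is a process $X$, adapted to the filtration of $W$, with the following properties. It starts at $0$, takes values in $[0,1]$, and is $\kappa$-H\"older with a deterministic constant. For a finite random variable $\Gamma$,
\begin{equation}\label{eq:autcex}
\sup_{t\le T}|I_t(l)-A_t|\le\Gamma\,\|l-b\|_{-\beta}\qquad\text{for all }l\in C_b^\infty .
\end{equation}
Uniqueness in law fails for autonomous $\beta$-solutions, even in the class $\mathcal V(\kappa)$.
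\end{theorem}

The idea is to construct the occupation density of $X$ by successive refinements. At each level we add a small multiple of some $\varrho_m$ near the current position. By \eqref{eq:orth} this adjusts the drift integral without using any time. The correction is removed at the next step, so that corrections do not accumulate along the path.

\begin{proof}
\emph{Step 1: parameters.} Put $\eta=2\alpha/\beta-1\in(0,1)$ and $\gamma=\frac12-\frac\eta4$. Let $N=2^K$, with $K$ a large integer, and set
\[
r=\lceil(1+\eta)K/\alpha\rceil,\qquad\nu=2^{r\alpha},\qquad\tau_k=T(6N^2)^{-k}.
\]
Then $r\ge K$, $N^{1+\eta}\le\nu\le2N^{1+\eta}$ and $2^{r\beta}\le4N^2$. Fix a $\gamma$-H\"older path $w$ with $w(0)=0$, and let $H(t)$ be its $\gamma$-H\"older seminorm on $[0,t]$. Let $M(t)$ be the least integer $M\ge K$ with $2^{\alpha M}\ge C_1(1+H(t))$, where the constant $C_1$ is chosen after $N$. Finally put $m_k(t)=kr+M(t)$. This is nondecreasing in $k$ and $t$, and $2^{-m_k(t)}\le N^{-k-1}$.

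\emph{Step 2: nested walks.} A \emph{cell} of level $k$ is a dyadic subinterval of $[0,1)$ of length $N^{-k}$. A \emph{walk} is a finite sequence of cells $c_0,c_1,\dots$ of one level, in which consecutive cells are equal or adjacent. Its $i$th \emph{step} covers $J_i=c_{i-1}\cup c_i$. We write $x_i$ for the left end point of $c_i$.

Between any two cells of level $k+1$ in $J_i$ there is a walk inside $J_i$ whose steps cover each such cell exactly six times. We call it a \emph{tour}. To find one, go to the left end of $J_i$, then to the right end, then to the destination. This visits every cell and covers none more than six times, and we make up the count by stationary steps.

The walk of level $0$ is $c_0=c_1=[0,1)$. The walk of level $k+1$ is obtained by replacing step $i$ of level $k$ with $N$ consecutive tours in $J_i$, which lead from the leftmost subcell of $c_{i-1}$ to the leftmost subcell of $c_i$. These walks do not depend on $w$, and $x_0=0$ at every level.

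\emph{Step 3: densities.} To step $i$ of level $k$ we attach a step function $f_i\geq0$. We put $F_i=f_1+\dots+f_i$ and $t_i=\int F_i$, with $F_0=0$ and $t_{-1}=t_0=0$. The step is performed during $[t_{i-1},t_i)$, and the last one ends at $T$. We require that
\begin{gather}
f_i=T(6N)^{-k}(1+u_1+\dots+u_k)\one_{J_i},\qquad|u_\ell|\le2^{-\ell-1},\label{eq:P1}\\
\langle F_i,b\rangle=x_i-w(t_{i-1}),\label{eq:P2}
\end{gather}
where $u_\ell$ depends on $i$ and has resolution $m_\ell(t_{i-1})$. Note that \eqref{eq:P1} implies
\begin{equation}\label{eq:dur}
\tau_k/2\le t_i-t_{i-1}\le3\tau_k .
\end{equation}
At level $0$ we take $f_1=T\one_{[0,1)}$. Suppose that level $k$ is constructed, and mark the objects of level $k+1$ with primes. If step $j$ of level $k+1$ refines step $i$, define
\[
f'_j=\frac1{6N}f_i\one_{J'_j}+g_j-g_{j-1},\qquad g_0=0,\qquad g_j=a_j\,\varrho_{m_{k+1}(t'_{j-1})}\one_{c'_j},
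\]
with real numbers $a_j$ to be chosen. Both $g_j$ and $g_{j-1}$ vanish outside $J'_j$, and they have integral zero by \eqref{eq:orth}. So the times $t'_j$ do not depend on the $a_j$, and the steps refining step $i$ fill exactly $[t_{i-1},t_i)$. Summing over the steps, we get
\begin{equation}\label{eq:F}
F'_j=F_{i-1}+(\vartheta+h)f_i+g_j .
\end{equation}
Here $\vartheta N$ is the number of completed tours in $J_i$, and $h$ accounts for the current tour. The function $h$ has resolution $(k+1)K$, with $0\le h\le1/N$ and $\vartheta+h\le1$.

Write $M=M(t'_{j-1})$. By \eqref{eq:orth} and \eqref{eq:F}, condition \eqref{eq:P2} holds for $F'_j$ if we define $a_j$ by
\begin{equation}\label{eq:a}
a_j\,\nu^{k+1}2^{\alpha M}N^{-k-1}=q_j-\langle hf_i,b\rangle,
\end{equation}
where
\[
q_j=x'_j-w(t'_{j-1})-(1-\vartheta)\big(x_{i-1}-w(t_{i-2})\big)-\vartheta\big(x_i-w(t_{i-1})\big).
\]
Condition \eqref{eq:P1} at level $k+1$ holds with $u_{k+1}=T^{-1}(6N)^{k+1}(g_j-g_{j-1})$, provided that $|a_j|\le2^{-k-3}T(6N)^{-k-1}$ for all $j$. By \eqref{eq:a}, it suffices to bound each of $|q_j|$ and $|\langle hf_i,b\rangle|$ by
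\[
Q:=\tfrac18\,\tau_{k+1}(\nu/2)^{k+1}2^{\alpha M}.
\]

For the second quantity, expand $f_i$ by \eqref{eq:P1} and apply \eqref{eq:pair} to each term. For $N$ so large that $\nu\ge\max(4,2N^\alpha)$, we obtain, with constants independent of $N$,
\[
|\langle hf_i,b\rangle|\le C\frac{\tau_k}N\Big(N^{(k+1)\alpha}+2^{\alpha M}\sum_{\ell=1}^k2^{-\ell}\nu^\ell\Big)\le C\frac{\tau_k}N(\nu/2)^k2^{\alpha M}\le C\frac N\nu\,Q .
\]
This is at most $Q$ for large $N$, because $\nu\ge N^{1+\eta}$. For the first quantity, $x'_j,x_{i-1},x_i$ lie in $J_i$, and $t'_{j-1}-t_{i-2}\le6\tau_k$. Hence
\[
|q_j|\le2N^{-k}+H(t'_{j-1})(6\tau_k)^\gamma\le CC_1^{-1}2^{\alpha M}N^{-2\gamma k}.
\]
If $N^{\eta/2}\ge12$, then $\nu/(12N^2)\ge N^{-2\gamma}$, so $Q\ge\frac T8N^{-2\gamma(k+1)}2^{\alpha M}$. Thus $|q_j|\le Q$ when $C_1$ is large in terms of $N$ and $T$. This completes the induction.

\emph{Step 4: the path.} For $t\in[0,T]$ let $i=i(k,t)$ be the step of level $k$ performed at time $t$ (the last step if $t=T$). The closures of the intervals $J_{i(k,t)}$ are nested and shrink to a point, which we call $X_t$. Clearly $X_0=0$ and $X_t\in[0,1]$. By \eqref{eq:dur}, $|X_t-X_s|\le3N^{-k}$ whenever $|t-s|\le\tau_k/2$. So $X$ is H\"older with exponent $\log N/\log(6N^2)$, which exceeds $\kappa$ for large $N$, and the constant does not depend on $w$.

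The construction is Borel in $w$. If two paths $w$ agree on $[0,t]$, then by induction all steps starting at or before $t$ have the same densities and times. So $X_t$ depends only on $w|_{[0,t]}$, and taking $w=W$ gives an adapted process.

\emph{Step 5: the drift integral.} Put $L^k_t=F_{i(k,t)-1}$, so that $L^0_t=0$. The function $f_i$ has mass $t_i-t_{i-1}$ and vanishes outside $J_i$, and $X$ stays in the closure of $J_i$ during step $i$. Together with \eqref{eq:P2}, this shows that as $k\to\infty$
\begin{equation}\label{eq:lim}
\langle L^k_t,l\rangle\to\int_0^tl(X_s)\di s\quad(l\in C_b^\infty),\qquad\langle L^k_t,b\rangle\to X_t-w(t).
\end{equation}
By \eqref{eq:F}, $L^{k+1}_t-L^k_t$ has the form $(\vartheta+h)f_i+g_{j-1}$. It has resolution $m_{k+1}(T)$ and $L^1$ norm at most $4\tau_k$. Since $2^{r\beta}\le4N^2$, estimate \eqref{eq:pair} gives, for all $l\in\C^{-\beta}$,
\[
|\langle L^{k+1}_t-L^k_t,l\rangle|\le C2^{\beta M(T)}(4N^2)^{k+1}\tau_k\|l\|_{-\beta}\le C_N2^{\beta M(T)}(2/3)^k\|l\|_{-\beta}.
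\]
Apply this to $l-b$, sum over $k$ and use \eqref{eq:lim}. We obtain \eqref{eq:autcex}, so $(X,W)$ is an autonomous $\beta$-solution in $\mathcal V(\kappa)$.

Since $b$ is odd, $(-X,-W)$ is one too. The process $X$ is nonnegative. It is not identically zero, since otherwise the linear functions $I_t(b^n)=tb^n(0)$ would converge to $-W_t$. So $X$ and $-X$ have different laws.
\end{proof}

The approximating sequences in \cite{BM} are bounded in $\C^{-\alpha}$ and converge in all weaker norms, so \eqref{eq:autcex} applies to them. Combining Theorems \ref{thm:main}, \ref{thm:aut} and \ref{thm:autcex} with Proposition \ref{pr:none}, we obtain the exact range of well-posedness.

\begin{corollary}
Let $d=1$, $\alpha<1/2$ and $\beta>\alpha$. Autonomous $\beta$-solutions exist and are unique in law for all $b\in\C^{-\alpha}$ and all $\mu$ if and only if $2\alpha\le\beta<1-\alpha$. Such a $\beta$ exists if and only if $\alpha<1/3$.
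\end{corollary}

\section{A single approximating sequence}\label{sc:one}

We call a pair $(X,W)$ a \emph{regularised solution} if $I(l_n)\to A$ u.c.p.\ for \emph{one} sequence $l_n\in\T$ that converges to $b$ in $C_T\C^{-\beta}$ for all $\beta>\alpha$. The following criterion is a version without moment assumptions of the uniqueness results in \cite{ABM,KP,BM}. The main point of this section is that its exponent is optimal.

\begin{theorem}\label{thm:one}
Let $\alpha<1/2$ and $p<2/(1+\alpha)$. If $(X,W)$ is a regularised solution and $[A]_p<\infty$ a.s., then $X$ solves the MP. In particular, regularised solutions are unique in law in $\mathcal V(\kappa)$ for $\kappa>(1+\alpha)/2$.
\end{theorem}
\begin{proof}
Choose $\beta\in(\alpha,1-\alpha)$, $\theta\in(1,2-\beta)$ and $q>2$ such that $\frac{\theta-1}q+\frac1p>1$. For $l\in\T$ let $v(t)=-\int_t^TP_{s-t}l(s)\di s$, so that $v\in\T^1$ and $\partial_tv+\frac12\Delta v=l$. By \eqref{eq:heat}, $\|v\|_\theta+\|\partial_tv\|_{\theta-2}\le C\|l\|_{-\beta}$. Therefore
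\[
\|\Delta_j\nabla(v(t)-v(s))\|_\infty\le C\|l\|_{-\beta}\,2^{-j(\theta-1)}\min(1,4^j|t-s|).
\]
Summing over $j$ and using the bound on $\|v\|_\theta$, we get
\[
|\nabla v(t,x)-\nabla v(s,y)|\le C\|l\|_{-\beta}\big(|t-s|^{1/2}+|x-y|\big)^{\theta-1}.
\]
Since $[X]_q<\infty$, it follows that $[\nabla v(\cdot,X)]_{q/(\theta-1)}\le\Gamma\|l\|_{-\beta}$, with a finite random variable $\Gamma$ independent of $l$. By \eqref{eq:ito},
\[
I_t(l)=v(t,X_t)-v(0,X_0)-\int_0^t\nabla v(s,X_s)\cdot\di W_s-\int_0^t\nabla v(s,X_s)\cdot\di A_s .
\]
Doob's inequality and \eqref{eq:young} now give \eqref{eq:LT}. So convergence along one sequence implies convergence along all sequences, and $(X,W)$ is a $\beta$-solution. We conclude by Theorem \ref{thm:main}. The last claim follows from Kolmogorov's continuity criterion.
\end{proof}

For the counterexample let $d=1$ and $0<\alpha<1$, and write $\|Z\|_*=(\E\sup_{t\le T}|Z_t|^2)^{1/2}$. All processes below are progressively measurable for the filtration of a given Brownian motion $W$. The next lemma produces a prescribed drift from a small perturbation of the path.

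\begin{lemma}\label{lm:wiggle}
Let $Y=W+\int_0^\cdot v_s\di s$ with $v$ bounded, and let $|h|\le1$. For $\lambda\ge1$ put
\[
z_t=-3\lambda^{1-\alpha}\int_0^te^{-\lambda^2(t-s)}h_s\sin(\lambda Y_s)\,\di s .
\]
Then $|z|\le3\lambda^{-1-\alpha}$ and $|\dot z|\le6\lambda^{1-\alpha}$. Moreover, as $\lambda\to\infty$,
\[
\Big\|\int_0^\cdot\lambda^\alpha\cos\big(\lambda(Y_s+z_s)\big)\di s-\int_0^\cdot h_s\di s\Big\|_*\to0 .
\]
\end{lemma}
\begin{proof}
The bounds follow from the definition and from $\dot z=-\lambda^2z-3\lambda^{1-\alpha}h\sin(\lambda Y)$. By Taylor's formula,
\[
\lambda^\alpha\cos(\lambda(Y+z))=\lambda^\alpha\cos(\lambda Y)-\lambda^{1+\alpha}z\sin(\lambda Y)+O(\lambda^{-\alpha}).
\]
It\^o's formula for $\cos(\lambda Y)$ gives $\|\int_0^\cdot\cos(\lambda Y_s)\di s\|_*\le C/\lambda$, so the first term does not contribute in the limit. It\^o's formula for $z\sin(\lambda Y)$ gives
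\begin{align*}
-\lambda^{1+\alpha}\int_0^tz_s\sin(\lambda Y_s)\di s={}&\int_0^th_s\big(1-\cos(2\lambda Y_s)\big)\di s\\
&+\tfrac23\lambda^{\alpha-1}\Big(z_t\sin(\lambda Y_t)-\lambda\int_0^tz_s\cos(\lambda Y_s)\di Y_s\Big).
\end{align*}
The second line is $O(1/\lambda)$ in $\|\cdot\|_*$. Finally $\|\int_0^\cdot h_s\cos(2\lambda Y_s)\di s\|_*\to0$. For a bounded step process $h$ this follows from the estimate above, and the general case follows by density in $L^2(\Omega\times[0,T])$.
\end{proof}

\begin{theorem}\label{thm:onecex}
Let $0<\alpha<1$ and $d\geq1$. There is a time-independent $b\in\C^{-\alpha}$ with two regularised solutions $(X^\pm,W)$ which start at $0$, are adapted to the filtration of $W$, and have different laws. Both satisfy, with a deterministic constant $C$,
\[
|A_t-A_s|\le C|t-s|^{(1+\alpha)/2}.
\]
Moreover $\|I(\rho_\eps*b)-A\|_*\to0$ as $\eps\to0$, for every even Schwartz function $\rho$ of integral one, where $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$.
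\end{theorem}
\begin{proof}
It suffices to treat $d=1$, since further coordinates can be taken to be Brownian motions. We construct $b=\sum_{i\ge1}b_i$, where $b_i(x)=\lambda_i^\alpha\cos(\lambda_ix)$, $\lambda_1\geq1$ and $\lambda_{i+1}\ge2\lambda_i$. Such a lacunary series belongs to $\C^{-\alpha}$. Put $B_i=b_1+\dots+b_i$ and $B_0=0$.

We start from $Y^0_t=W_t\pm t$ and define $Y^i=Y^{i-1}+z^i$ inductively, for both signs at once and with the same frequencies. The \emph{defect}
\[
E^i=Y^i-W-\int_0^\cdot B_i(Y^i_s)\di s
\]
will have a derivative bounded by a deterministic constant. We proceed in rounds. At the start of a round, say at index $j$, choose an integer $L\ge1$ that bounds $|\dot E^j|$ for both signs, and put $h=\dot E^j/L$. For $i=j+1,\dots,j+L$, let $z^i$ be given by Lemma \ref{lm:wiggle} with this $h$, with $Y=Y^{i-1}$ and with $\lambda=\lambda_i$. Then
\[
E^i-E^{i-1}=z^i-\int_0^\cdot\big(B_{i-1}(Y^i_s)-B_{i-1}(Y^{i-1}_s)\big)\di s-\int_0^\cdot b_i(Y^i_s)\di s .
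\]
By the lemma, this tends to $-E^j/L$ in $\|\cdot\|_*$ as $\lambda_i\to\infty$. We choose $\lambda_i$ so large that, for both signs,
\begin{equation}\label{eq:choice}
\|E^i-E^{i-1}+E^j/L\|_*\le2^{-i},\qquad3\lambda_i^{-1-\alpha}\Big(1+\sum_{m<i}\lambda_m^{1+\alpha}\Big)\le2^{-i-1}T .
\end{equation}
The next round starts at index $j+L$. Within the round,
\[
\Big\|E^i-\Big(1-\frac{i-j}L\Big)E^j\Big\|_*\le2^{-j}.
\]
In particular $\|E^{j+L}\|_*\le2^{-j}$, and it follows that $\|E^i\|_*\to0$ along the whole sequence.

By \eqref{eq:choice}, $Y^i$ converges uniformly to a process $X$, with $|X-Y^0|\le T/2$ and $|B_i(X)-B_i(Y^i)|\le2^{-i}T$. Hence $\|I(B_i)-A\|_*\to0$, and $(X,W)$ is a regularised solution. The two signs give $\E X^+_T\ge T/2$ and $\E X^-_T\le-T/2$, so the laws differ. By lacunarity,
\[
|A_t-A_s|\le|t-s|+6\sum_i\min\big(\lambda_i^{-1-\alpha},\lambda_i^{1-\alpha}|t-s|\big)\le C|t-s|^{(1+\alpha)/2}.
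\]
Finally, with $\hat\rho(\xi)=\int\rho(x)\cos(\xi x)\di x$, summation by parts gives
\[
\rho_\eps*b=\sum_{i\geq1}\big(\hat\rho(\eps\lambda_i)-\hat\rho(\eps\lambda_{i+1})\big)B_i .
\]
The absolute values of the coefficients have sum at most $\int_0^\infty|\hat\rho'|$. As $\eps\to0$, each coefficient tends to zero and their sum tends to one. So $\|I(\rho_\eps*b)-A\|_*\to0$.
\end{proof}

\begin{remark}
For $\alpha<1/2$ and time-independent $b$, the solution of the MP belongs to $\mathcal V(1-\alpha/2)$, see \cite[Section 2.2]{BM}, so it satisfies the hypothesis of Theorem \ref{thm:one}. By Theorem \ref{thm:onecex}, $3/4$ is the least $\kappa$ such that regularised solutions are unique in $\mathcal V(\kappa)$ for every $\alpha<1/2$.
\end{remark}

\appendix
\section{Classical results used in the proofs}\label{app}

\emph{Products} \cite[Theorems 2.82 and 2.85]{BCD}. In Bony's decomposition $fg=f\prec g+f\circ g+g\prec f$,
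\begin{equation}\label{eq:bony}
\begin{gathered}
\|f\prec g\|_\gamma\le C\|f\|_\infty\|g\|_\gamma,\qquad
\|f\prec g\|_{\gamma+\delta}\le C\|f\|_\delta\|g\|_\gamma\quad(\delta<0),\\
\|f\circ g\|_{\gamma+\delta}\le C\|f\|_\delta\|g\|_\gamma\quad(\gamma+\delta>0).
\end{gathered}
\end{equation}

\emph{Heat semigroup} (a consequence of \cite[Lemma 2.4]{BCD}). For $\gamma\ge\delta$ and $t>0$,
\begin{equation}\label{eq:heat}
\|P_tf\|_\gamma\le C\big(1+t^{-(\gamma-\delta)/2}\big)\|f\|_\delta .
\end{equation}

\emph{Young integral} \cite{Y}. If $Y,Z$ are continuous paths with $[Y]_q,[Z]_p<\infty$ and $\frac1p+\frac1q>1$, then the Riemann sums for $\int Y\di Z$ converge, and
\begin{equation}\label{eq:young}
\sup_t\Big|\int_0^tY_s\,\di Z_s\Big|\le C\big(|Y_0|+[Y]_q\big)[Z]_p .
\end{equation}

\emph{It\^o's formula} \cite{F}. Let $(X,W)$ be a pair with $[A]_p<\infty$ a.s.\ for some $p<2$, and let $f\in\T^1$. Then
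\begin{equation}\label{eq:ito}
f(t,X_t)=f(0,X_0)+\int_0^t\nabla f(s,X_s)\cdot\di W_s+\int_0^t\nabla f(s,X_s)\cdot\di A_s+I_t\big(\partial_tf+\tfrac12\Delta f\big).
\end{equation}
Indeed $A$ has zero quadratic variation, so $X$ has the quadratic variation of $W$. Brownian paths have finite $q$-variation for all $q>2$, so the Riemann sums in F\"ollmer's formula converge separately to the It\^o integral and to the Young integral.

\emph{Uniqueness in law} \cite[Theorem 7.2.1]{SV}. An SDE with bounded continuous coefficients and uniformly elliptic diffusion matrix has a unique solution in law for each initial distribution.

\end{document}
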